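\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\bar\partial}
\newcommand{\cH}{\mathcal{H}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{A short proof of localization for the Szeg\H{o} kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wu and Xing that the Szeg\H{o} kernel of a smooth bounded pseudoconvex domain localizes at a local peak point. Their transversality hypothesis is not needed. By a separate argument, we improve their lower bound for the kernel to $S_\Omega\gtrsim\delta_\Omega^{-1}$ in every dimension $n\ge2$.

\bigskip
\noindent{\sc Mathematics Subject Classification} (2020): 32A25, 32A35, 32W10.

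\smallskip
\noindent{\sc Keywords}: Szeg\H{o} kernel, localization, peak point, $\db_b$-operator.
\end{abstract}

\maketitle

\section{Introduction}

H\"ormander \cite{Hormander65} showed that, at a peak point of a bounded pseudoconvex domain $\Omega$, the leading behavior of the Bergman kernel $K_\Omega(z)$ depends only on the part of $\Omega$ near that point. We call $z^0\in\partial\Omega$ a \emph{local holomorphic peak point} if, for some neighborhood $U$ of $z^0$, there is $h\in\mathcal O(\Omega\cap U)\cap C(\overline{\Omega\cap U})$ with $h(z^0)=1$ and $|h|<1$ at all other points. Wu and Xing \cite{WX} raised the corresponding question for the Szeg\H{o} kernel $S_\Omega(z)$.

\begin{problem}[\cite{WX}]\label{pr:1}
Two smooth bounded pseudoconvex domains $\Omega'\subset\Omega$ have the same boundary near a local holomorphic peak point $z^0$. Must $S_\Omega/S_{\Omega'}$ tend to $1$ at $z^0$?
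\end{problem}

Their main result \cite[Theorem 1.2]{WX} says that it does under a transversality hypothesis, called HTTP, on the slices of $\Omega$ parallel to the complex tangent hyperplane at $z^0$. We know of no other proof of it; a different localization result, for generalized decoupled domains, is due to Jaiswal \cite[Theorem 4.2]{Jaiswal}. The purpose of this note is to give a simpler proof, which needs neither HTTP nor the inclusion $\Omega'\subset\Omega$.

\begin{theorem}\label{th:loc}
Let $\Omega,\Omega'\subset\C^n$ be smooth bounded pseudoconvex domains which coincide in a neighborhood of $z^0\in\partial\Omega$. If $z^0$ is a local holomorphic peak point, then
\[
\lim_{\Omega\ni z\to z^0}\frac{S_\Omega(z)}{S_{\Omega'}(z)}=1 .
\]
\end{theorem}

\begin{remark}
The domains in Problem \ref{pr:1} lie on the same side of their common boundary piece, so they coincide near $z^0$. Thus Theorem \ref{th:loc} contains \cite[Theorem 1.2]{WX} and settles Problem \ref{pr:1}.
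\end{remark}

A second question concerns growth in terms of the boundary distance $\delta_\Omega$. Its model is the estimate $K_\Omega\gtrsim\delta_\Omega^{-2}$, valid on all smooth bounded pseudoconvex domains \cite{OT,Fu}.

\begin{problem}[\cite{WX}]\label{pr:2}
Does $S_\Omega\gtrsim\delta_\Omega^{-1}$ hold on all such domains?
\end{problem}

Chen and Fu \cite{ChenFu} proved this for convex domains, and with a logarithmic loss for $\delta$-regular domains. For general domains in $\C^2$, \cite[Theorem 1.3]{WX} gives $S_\Omega(z)\gtrsim|z-z^0|^{-1/3}$ as $z\to z^0\in\partial\Omega$ non-tangentially. Xing \cite{Xing} recently obtained $S_\Omega\gtrsim\delta_\Omega^{-1}|\log\delta_\Omega|^{-1-\varepsilon}$ near the boundary of any bounded pseudoconvex $C^2$ domain, and left the removal of the logarithm open. The next theorem removes it for smooth boundaries. Since $\delta_\Omega(z)\le|z-z^0|$, it contains \cite[Theorem 1.3]{WX}.

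\begin{theorem}\label{th:lower}
For every smooth bounded pseudoconvex domain $\Omega\subset\C^n$, $n\ge2$, there is $c>0$ such that $S_\Omega\ge c\,\delta_\Omega^{-1}$ on $\Omega$.
\end{theorem}

Our proof of Theorem \ref{th:loc} keeps two earlier ideas: multiplication by a high power of the peak function \cite{Hormander65}, and correction of a cutoff by the $L^2$ theory of $\db_b$ \cite{WX}. The difficulty is to bound the correction at an interior point. Wu and Xing estimate it on the part of $\partial\Omega'$ inside $\Omega$. This takes bounds for Poisson kernels, a restriction inequality for Hardy norms, three lemmas on families of slices, and two auxiliary domains. We use none of these. Instead we measure the correction with surface measure \emph{plus volume}, in a ball where the two domains agree. The resulting error term can be absorbed, and one inequality yields both halves of the theorem.

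The proof of Theorem \ref{th:lower} is independent of this argument. It starts with extension from the normal line, as for the Bergman kernel \cite{OT,Fu}. It ends by combining Kohn's weighted estimates with a multiplicative trace inequality, as in \cite{Xing}. In between, we translate the extension and use the Koszul complex \cite{Hormander67} to keep its value at the given point.

\section{Preliminaries}

Throughout, $\Omega\subset\C^n$ is a bounded domain with $C^\infty$ boundary, $dS$ and $dV$ are Euclidean surface measure and volume, and the constant $C$ may change from line to line. By smoothness, there is $r>0$ with the following property: if $p\in\partial\Omega$ has inner unit normal $\nu$ and $0<t\le r$, then $B(p-t\nu,t)\cap\Omega=\emptyset$ and
\begin{equation}\label{eq:geom}
B(z+t\nu,t/2)\subset\Omega\qquad\text{for all }z\in\overline\Omega\cap B(p,2r).
\end{equation}

\subsection{The Hardy space and the measure $dS+dV$}

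The Hardy space $H^2(\Omega)$ consists of the holomorphic functions whose $L^2$ norms on the surfaces $\{\delta_\Omega=\varepsilon\}$ stay bounded as $\varepsilon\to0$. Such a function has non-tangential limits almost everywhere, and its non-tangential maximal function lies in $L^2(\partial\Omega)$; see \cite{Stein}. We regard it as a function on $\overline\Omega$. The boundary values identify $H^2(\Omega)$ with a closed subspace of $L^2(\partial\Omega)$. We write $P:L^2(\partial\Omega)\to H^2(\Omega)$ for the orthogonal projection. The Szeg\H{o} kernel on the diagonal is
\[
S_\Omega(w)=\sup\{|f(w)|^2: f\in H^2(\Omega),\ \|f\|_{L^2(\partial\Omega)}\le1\}.
\]
Let $\mu$ be the measure on $\overline\Omega$ which equals $dS$ on $\partial\Omega$ and $dV$ on $\Omega$.

\begin{lemma}\label{le:BM}
For $u\in C^\infty(\overline\Omega)+H^2(\Omega)$,
\[
\|u\|_{L^2(\Omega)}\le C\big(\|u\|_{L^2(\partial\Omega)}+\|\db u\|_{L^2(\Omega)}\big).
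\]
\end{lemma}

\begin{proof}
Put $Iv(z)=\int|z-\zeta|^{1-2n}v(\zeta)\,d\mu(\zeta)$. Since $\int|z-\zeta|^{3/2-2n}d\mu(\zeta)$ is bounded in $z$, the Cauchy--Schwarz inequality gives
\[
|Iv(z)|^2\le C\int|z-\zeta|^{1/2-2n}|v(\zeta)|^2\,d\mu(\zeta).
\]
Integration in $z$ shows that $I:L^2(\mu)\to L^2(\Omega)$ is bounded. The Bochner--Martinelli formula holds for functions in $C^\infty(\overline\Omega)$ and, by exhaustion, for those in $H^2(\Omega)$. It gives $|u|\le C\,Iv$ on $\Omega$, where $v=|u|$ on $\partial\Omega$ and $v=|\db u|$ on $\Omega$.
\end{proof}

\subsection{The $\db_b$-operator and an $L^2$ estimate}

For $g\in C^\infty(\overline\Omega)$, the form $\db_bg$ is the component of $\db g|_{\partial\Omega}$ orthogonal to $\db\rho$, where $\rho$ is a defining function. In particular, $|\db_bg|\le|\db g|$. On $L^2(\partial\Omega)$ the operator $\db_b$ is taken in the sense of distributions. We quote two classical facts, on which \cite{WX} also rests.

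\begin{theorem}\label{th:shaw}
Let $\Omega$ be pseudoconvex and $n\ge2$. Then
\begin{itemize}
\item[(a)] $\db_b:L^2(\partial\Omega)\to L^2_{0,1}(\partial\Omega)$ has closed range;
\item[(b)] its kernel is $H^2(\Omega)$.
\end{itemize}
\end{theorem}

Part (a) is due to Shaw \cite{Shaw}, Boas--Shaw \cite{BoasShaw} and Kohn \cite{Kohn86}; see also \cite[Theorem 2]{BiardStraube}. Part (b) is the Hartogs--Bochner theorem for $L^2$ data \cite[Chapter 2]{Kytmanov}, which applies because $\partial\Omega$ is connected under these hypotheses.

\begin{lemma}\label{le:key}
If $\Omega$ is pseudoconvex, then
\[
\|g-Pg\|_{L^2(\mu)}\le C\|\db g\|_{L^2(\mu)},\qquad g\in C^\infty(\overline\Omega).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{le:BM} it suffices to bound $\|g-Pg\|_{L^2(\partial\Omega)}$, the distance from $g$ to $H^2(\Omega)$. If $n\ge2$, Theorem \ref{th:shaw} bounds this distance by $C\|\db_bg\|_{L^2(\partial\Omega)}$.

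If $n=1$, let $v$ be the Cauchy transform of $\partial g/\partial\bar z$ over $\Omega$. Then $g-v$ is holomorphic and continuous up to the boundary, so the distance is at most $\|v\|_{L^2(\partial\Omega)}$. This is at most $C\|\db g\|_{L^2(\Omega)}$, because the adjoint of $I$ is bounded.
\end{proof}

\section{Proof of Theorem \ref{th:loc}}

Choose a ball $B$ centered at $z^0$, of radius less than $r$, such that $\Omega\cap B=\Omega'\cap B$ and the peak function $h$ is defined on $\overline{\Omega\cap B}$. Fix $\chi\in C_0^\infty(B)$ with $0\le\chi\le1$ and $\chi=1$ near $z^0$. Put
\[
X=\overline\Omega\cap B,\qquad \Gamma=\partial\Omega\cap B,\qquad \|f\|^2=\int_X|f|^2\,d\mu .
\]
There is $\theta\in(0,1)$ such that $|h|\le\theta$ on $X\cap\operatorname{supp}(1-\chi)$. The constants $C$ below do not depend on $f$, $m$ or $w$.

\medskip
\noindent\emph{Step 1. A local space common to both domains.}
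Let $\nu$ be the inner unit normal at $z^0$. Let $\cH$ be the space of all $f\in L^2(X,\mu)$ which are holomorphic on $\Omega\cap B$ and satisfy
\[
f(\cdot+t\nu)\to f\quad(t\downarrow0)\qquad\text{in $L^2(\mu)$ on each compact subset of }X.
\]
The restrictions to $X$ of functions in $H^2(\Omega)$ or $H^2(\Omega')$ belong to $\cH$. Indeed, they lie in $L^2(X,\mu)$ by Lemma \ref{le:BM}. Convergence with respect to $dV$ is continuity of translation in $L^2$. Convergence with respect to $dS$ follows by dominated convergence, the approach being non-tangential by \eqref{eq:geom}. Also $h\cH\subset\cH$, since $h$ is bounded and uniformly continuous.

For $f\in\cH$ and small $t>0$, the function $\chi f(\cdot+t\nu)$, extended by zero, is smooth on $\overline\Omega$. Apply Lemma \ref{le:key} to it and let $t\downarrow0$. As $P:L^2(\partial\Omega)\to L^2(\mu)$ is bounded by Lemma \ref{le:BM}, we get
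\begin{equation}\label{eq:cut}
\|\chi f-P(\chi f)\|\le C\|f\,\db\chi\|,\qquad f\in\cH.
\end{equation}
For $w\in\Omega\cap B$ set
\[
M(w)=\sup\{|f(w)|:f\in\cH,\ \|f\|\le1\}.
\]
This is finite by the mean value inequality, because $\|f\|\ge\|f\|_{L^2(\Omega\cap B)}$.

\medskip
\noindent\emph{Step 2. The basic inequality.}
Given $f\in\cH$ and an integer $m\ge1$, let $F=P(\chi h^mf)\in H^2(\Omega)$. Since $P$ is an orthogonal projection,
\[
\|F\|_{L^2(\partial\Omega)}\le\|f\|_{L^2(\Gamma)}.
\]
The difference $h^mf-F$ belongs to $\cH$, and \eqref{eq:cut} applied to $h^mf$ gives
\[
\|h^mf-F\|\le\|(1-\chi)h^mf\|+C\|h^mf\,\db\chi\|\le C\theta^m\|f\|.
\]
Evaluating $h^mf=F+(h^mf-F)$ at $w\in\Omega\cap B$, we obtain
\begin{equation}\label{eq:basic}
|h(w)|^m|f(w)|\le\sqrt{S_\Omega(w)}\,\|f\|_{L^2(\Gamma)}+C\theta^mM(w)\|f\|.
\end{equation}

\medskip
\noindent\emph{Step 3. Two suprema.}
First take the supremum in \eqref{eq:basic} over the unit ball of $\cH$. As $M(w)$ is finite, this gives
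\[
\big(|h(w)|^m-C\theta^m\big)M(w)\le\sqrt{S_\Omega(w)}.
\]
Use this for one $m$ with $C\theta^m\le1/4$. Since $h(w)\to1$ as $w\to z^0$, it follows that $M\le2\sqrt{S_\Omega}$ on $\Omega\cap V$ for some fixed neighborhood $V\subset B$ of $z^0$.

Next take the supremum in \eqref{eq:basic} over the unit ball of $H^2(\Omega')$. There $\|f\|_{L^2(\Gamma)}\le1$, and $\|f\|\le C$ by Lemma \ref{le:BM} for $\Omega'$. Hence
\[
|h(w)|^m\sqrt{S_{\Omega'}(w)}\le(1+C\theta^m)\sqrt{S_\Omega(w)},\qquad w\in\Omega\cap V,\quad m\ge1.
\]
Letting $w\to z^0$ and then $m\to\infty$, we find
\[
\limsup_{w\to z^0}\frac{S_{\Omega'}(w)}{S_\Omega(w)}\le1 .
\]
The hypotheses are symmetric in $\Omega$ and $\Omega'$, so the theorem follows. \qed

\section{Proof of Theorem \ref{th:lower}}

In this section $\Omega$ is pseudoconvex, $n\ge2$, and $\|\cdot\|_s$ is the norm of the $L^2$ Sobolev space $W^s(\Omega)$. We use two standard theorems.

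\begin{theorem}[Ohsawa--Takegoshi \cite{OT}]\label{th:OT}
Let $\ell$ be an affine complex line. Every square integrable holomorphic function $\varphi$ on $\Omega\cap\ell$ has an extension $f\in\mathcal O(\Omega)$ with $\|f\|_0\le C\|\varphi\|_{L^2(\Omega\cap\ell)}$, where $C$ depends only on $n$ and the diameter of $\Omega$.
\end{theorem}

\begin{theorem}[Kohn \cite{Kohn73}; see also {\cite[\S6.1]{ChenShaw}}]\label{th:kohn}
Fix a sufficiently large $\tau$. With respect to the weight $e^{-\tau|z|^2}$, let $T=\db_\tau^*N_\tau$ be the canonical solution operator on $(0,q)$-forms, $1\le q\le n$, and let $Q$ be the Bergman projection. Then $T$ and $Q$ are bounded in the norms $\|\cdot\|_s$, $s=0,1,2$.
\end{theorem}

Here $\db Tv=v$ whenever $\db v=0$. By interior elliptic regularity, $Tv$ is smooth in $\Omega$ if $v$ is.

We also note that every $F\in\mathcal O(\Omega)\cap W^1(\Omega)$ lies in $H^2(\Omega)$ and satisfies
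\begin{equation}\label{eq:trace}
\|F\|_{L^2(\partial\Omega)}^2\le C\|F\|_0\|F\|_1 .
\end{equation}
To see this, apply the divergence theorem on $\{\delta_\Omega>\varepsilon\}$ to $|F|^2\xi$, where $\xi$ is a smooth vector field on $\overline\Omega$ equal to $-\nabla\delta_\Omega$ near the boundary.

The next lemma uses H\"ormander's Koszul complex method \cite{Hormander67}. The explicit forms in its proof are familiar from weighted integral formulas; compare \cite{Andersson}.

\begin{lemma}\label{le:koszul}
Let $w\in\Omega$, $D=\Omega\cap B(w,r)$ and $g\in\mathcal O(D)\cap W^1(D)$. There is $F\in\mathcal O(\Omega)$ such that
\[
F(w)=g(w),\qquad \|F\|_s\le C\|g\|_{W^s(D)}\quad(s=0,1),
\]
with $C$ independent of $w$ and $g$.
\end{lemma}

\begin{proof}
Work in the exterior algebra generated by $d\bar z_1,\dots,d\bar z_n$ and further symbols $e_1,\dots,e_n$. The operators $\db$ and $T$ act on $\sum_Jv_J\wedge e_J$ through the forms $v_J$. Let $\iota$ be the contraction with $\iota e_j=z_j-w_j$ and $\iota\,d\bar z_j=0$. Then $\iota^2=0$ and $\db\iota=-\iota\db$. Away from $w$, the element
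\[
\sigma=|z-w|^{-2}\sum_j(\bar z_j-\bar w_j)e_j
\]
satisfies $\iota\sigma=1$, and hence $\iota\db\sigma=0$.

Let $\chi(z)=\chi_0(z-w)$, where $\chi_0\in C_0^\infty(B(0,r))$ is fixed and equals $1$ near $0$. Define smooth forms on $\Omega$ by
\[
a_0=\chi g,\qquad a_k=g\,\sigma\wedge\db\chi\wedge(\db\sigma)^{k-1}\quad(1\le k\le n).
\]
Since $\db\sigma$ has even degree,
\[
\db a_k=g\,\db\chi\wedge(\db\sigma)^k=\iota a_{k+1}\qquad(0\le k<n).
\]
Moreover $\|a_k\|_s\le C\|g\|_{W^s(D)}$ for $s=0,1$, because $\db\chi$ vanishes on a ball of fixed radius about $w$. Now put
\[
b_n=a_n,\qquad b_k=a_k+\iota Tb_{k+1}\quad(k=n-1,\dots,0).
\]
By the properties of $T$, the $b_k$ are smooth in $\Omega$ and satisfy the same kind of bounds. Note that $\iota b_k=\iota a_k$. The form $b_n$ is $\db$-closed for degree reasons. If $b_{k+1}$ is $\db$-closed, then
\[
\db b_k=\iota a_{k+1}-\iota b_{k+1}=0 .
\]
Thus $F=b_0=\chi g+\iota Tb_1$ is holomorphic. Finally, $Tb_1$ is smooth and the coefficients of $\iota$ vanish at $w$, so $F(w)=g(w)$.
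\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Let $w\in\Omega$ and $\delta=\delta_\Omega(w)$. Constant functions show that $S_\Omega$ has a positive lower bound, so we may assume $\delta<r$. Write $w=p+\delta\nu$, where $p$ is a nearest boundary point and $\nu$ is the inner unit normal there.

Let $\ell=\{p+\lambda\nu:\lambda\in\C\}$. The ball $B(p-\delta\nu,\delta)$ misses $\Omega$, so $|\lambda+\delta|\ge\delta$ on $\Omega\cap\ell$. Therefore
\[
\varphi(p+\lambda\nu)=\frac{\delta^2}{(\lambda+\delta)^2}
\qquad\text{satisfies}\qquad
\|\varphi\|^2_{L^2(\Omega\cap\ell)}\le\pi\delta^2 .
\]
Theorem \ref{th:OT} extends $\varphi$ to $f\in\mathcal O(\Omega)$ with $\|f\|_0\le C\delta$.

By \eqref{eq:geom}, the function $g(z)=f(z+\delta\nu)$ is holomorphic on $D=\Omega\cap B(w,r)$. We have $g(w)=1/9$ and $\|g\|_{L^2(D)}\le C\delta$. Cauchy's estimate gives
\[
|\nabla g(z)|^2\le C\delta^{-2n-2}\int_{B(z+\delta\nu,\delta/2)}|f|^2\,dV,\qquad z\in D,
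\]
so $\|\nabla g\|_{L^2(D)}\le C\delta^{-1}\|f\|_0\le C$ by Fubini's theorem.

Lemma \ref{le:koszul} now yields $F\in\mathcal O(\Omega)$ with $F(w)=1/9$, $\|F\|_0\le C\delta$ and $\|F\|_1\le C$. By \eqref{eq:trace},
\[
S_\Omega(w)\ge\frac{|F(w)|^2}{\|F\|^2_{L^2(\partial\Omega)}}\ge\frac c\delta .\qedhere
\]
\end{proof}

\begin{remark}
To recover only \cite[Theorem 1.3]{WX}, one does not need Lemma \ref{le:koszul}. Let $n=2$ and $\delta=\delta_\Omega(w)$. Let $\psi$ be a fixed radial mollifier, rescaled to $B(w,\delta)$ with integral $1$. By the mean value property, $k=Q(e^{\tau|z|^2}\psi)$ is the weighted Bergman kernel with pole $w$. Hence
\[
k(w)\approx\|k\|_0^2\approx K_\Omega(w)\gtrsim\delta^{-2}.
\]
Theorem \ref{th:kohn} gives $\|k\|_2\lesssim\|\psi\|_2\lesssim\delta^{-4}$. From \eqref{eq:trace} and the interpolation inequality $\|k\|_1^2\lesssim\|k\|_0\|k\|_2$ we conclude that
\[
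S_\Omega(w)\gtrsim\frac{k(w)^2}{\|k\|_0\|k\|_1}\gtrsim\delta^2\|k\|_0^{5/2}\gtrsim\delta^{-1/2},
\]
which already improves on the exponent $1/3$.
\end{remark}

\end{document}
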